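# A necessary and sufficient condition for the Bai–Silverstein central limit theorem, and likelihood ratio tests for dependent coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be the sample covariance matrix of $n$ independent copies of an isotropic vector $x\in\mathbb R^p$, with $p/n\to y$. The coordinates of $x$ may be arbitrarily dependent. Under two scalar fourth-moment bounds, we prove that the central limit theorem holds for all analytic linear spectral statistics if and only if it holds for one linear and one quadratic statistic. We also give an equivalent condition on the law of $x$. The limit depends on the population through exactly two numbers. One of them, the kurtosis of the inner product of two observations, is absent from the classical formulas. The condition implies the Bai–Yin law for the extreme eigenvalues, and it holds for every log-concave population. We deduce data-driven corrections of the one- and two-sample likelihood ratio tests for covariance matrices.

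## 1. Introduction and results

### 1.1 Previous work

Bai, Jiang, Yao and Zheng [1] corrected the likelihood ratio tests of $\Sigma=I$ and $\Sigma_1=\Sigma_2$ for high dimension, and proposed the second as a test for non-Gaussian data. They used the central limit theorems (CLTs) of Bai and Silverstein [2] and Zheng [21]. These theorems, and the extensions in [7, 15, 17, 18, 22], require each observation to be a linear image of a vector with independent coordinates.

Without independence, CLTs are known for particular structures: elliptical laws [13], unconditional laws with prescribed moment asymptotics [10], and a tensor model at a larger fluctuation scale [14]. The most general result I know is that of Yin and Zhou [20]. They assume:

- bounds on all moments of quadratic forms;
- confinement of the spectrum with probability $1-n^{-L}$ for every $L$;
- a stability condition allowing the resolvent to be replaced by its deterministic equivalent inside the fourth cumulant tensor.

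We remove all three assumptions for fluctuations of order one. (Their framework also allows larger fluctuations, which we do not treat.) The replacement in the third assumption is false in general, and we compute its error.

For dependent coordinates, convergence of the extreme eigenvalues is known under tail bounds on all projections [5]. Local laws [9, 16] and the Tracy–Widom law [6] are known when quadratic forms concentrate in all moments. These results do not determine the order-one fluctuations of linear statistics.

### 1.2 The characterization

For vectors, matrices and tensors, $\langle\cdot,\cdot\rangle$ is the bilinear entrywise pairing and $|\cdot|$ is the Euclidean norm. The operator norm is $\|\cdot\|$. All laws may depend on $n$, and $y_n=p/n\to y\in(0,\infty)$.

A real vector $x$ is *isotropic* if $\mathbb Exx^T=I$. With $x'$ an independent copy, put
$$\beta_n=\frac{\operatorname{Var}|x|^2}{p}-2,\qquad \gamma_n=\frac{\mathbb E\langle x,x'\rangle^4}{p^2}-3,\qquad \rho_n=\sup_{|A|\le1}\operatorname{Var}(x^TAx).$$
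Boundedness of $\beta_n$ and $\gamma_n$ is our substitute for a finite fourth moment. Consider the following conditions, the last two for every $\varepsilon>0$:

- **(C1)** $\rho_n=o(p)$.
- **(C2)** $\mathbb E\big[(|x|^2-p)^2;\ \big||x|^2-p\big|>\varepsilon p\big]=o(p)$.
- **(C3)** $\mathbb E\big[\langle x,x'\rangle^4;\ |\langle x,x'\rangle|>\varepsilon p\big]=o(p^2)$.

Let $F_y$ be the Marchenko–Pastur law, let $I_y$ be the convex hull of its support, and set
$$a_k=a_k(f)=\frac1\pi\int_0^\pi f(1+y+2\sqrt y\cos\theta)\cos k\theta\,d\theta .$$

**Theorem 1.** Let $x_1,\dots,x_n$ be independent copies of an isotropic vector with $\beta_n\to\beta$ and $\gamma_n\to\gamma$, both finite. Let $S=n^{-1}\sum x_ix_i^T$. The following are equivalent.

(a) Conditions (C1), (C2) and (C3) hold.

(b) For every real $f$ analytic near $I_y$,
$$\operatorname{tr}f(S)-p\int f\,dF_{y_n}\ \Rightarrow\ N\Big(\sum_{k\ge1}a_{2k}+\beta a_2+\gamma a_4,\ \ 2\sum_{k\ge1}ka_k^2+\beta a_1^2+2\gamma a_2^2\Big).$$

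(c) The convergence in (b) holds for $f(\lambda)=\lambda$ and for $f(\lambda)=(\lambda-1-y)^2$.

When these hold, $\lambda_{\max}(S)\to(1+\sqrt y)^2$ in probability. If $y<1$, also $\lambda_{\min}(S)\to(1-\sqrt y)^2$ in probability.

For Gaussian $x$ we have $\beta=\gamma=0$. Then (b) is Theorem 1.1 of [2] written in Chebyshev coefficients, and the last assertion is contained in [3]. We use these Gaussian cases as inputs.

### 1.3 The tests

For $a=1,2$, group $a$ consists of $n_a$ independent copies of $\mu_a+\Sigma^{1/2}x^{[a]}$, and the groups are independent. The means $\mu_a$ and the matrix $\Sigma>0$ are unknown. Each $x^{[a]}$ is centered and satisfies the hypotheses and part (a) of Theorem 1, with parameter $\beta_a$. The two laws may differ. Passing to a subsequence if necessary, let
$$\gamma_{ab}=\lim p^{-2}\,\mathbb E\langle x^{[a]},x'^{[b]}\rangle^4-3 .$$

Let $\hat S_a$ be the unbiased sample covariance matrices. Put
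$$c_a=\frac{n_a-1}{n_1+n_2-2},\qquad \hat S=c_1\hat S_1+c_2\hat S_2,\qquad y_a=\frac p{n_a-1},\qquad y=\frac p{n_1+n_2-2}.$$
Assume that $y_1,y_2$ have limits in $(0,1)$. In limiting laws, these symbols denote their limits. Let $\Psi(y)=1+(1/y-1)\log(1-y)$.

**Theorem 2.** (i) If $\Sigma=I$, then $\operatorname{tr}\hat S_1-\log\det\hat S_1-p-p\Psi(y_1)$ converges to
$$N\Big(-\tfrac12\log(1-y_1)+\tfrac12\beta_1y_1+\tfrac14\gamma_{11}y_1^2,\ \ -2\log(1-y_1)-2y_1+\tfrac12\gamma_{11}y_1^2\Big).$$

(ii) For any $\Sigma$, the statistic $\log\det\hat S+p\Psi(y)-\sum_ac_a\big(\log\det\hat S_a+p\Psi(y_a)\big)$ converges to $N(\mu,\sigma^2)$, where
$$\mu=\tfrac12\log(1-y)-\tfrac12\sum_ac_a\log(1-y_a)+\frac y2(c_2\beta_1+c_1\beta_2)+\frac{y^2}4\Big(\sum_a\frac{\gamma_{aa}}{c_a}-\sum_{a,b}c_ac_b\gamma_{ab}\Big),$$
$$\sigma^2=2\log(1-y)-2\sum_ac_a^2\log(1-y_a)+\frac{y^2}2\big(c_2^2\gamma_{11}+2c_1c_2\gamma_{12}+c_1^2\gamma_{22}\big).$$

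(iii) The estimators (12) of $\beta_a$ and $\gamma_{ab}$ are consistent. Both tests can therefore be calibrated from the data with asymptotically exact level.

### 1.4 Examples

Write $Y=Y_x=xx^T-I$. A convenient sufficient condition is

**(UI)** the variables $\langle Y,A\rangle^2$, over all $n$ and all $|A|\le1$, are uniformly integrable.

Under (UI), $\rho_n$ and $\beta_n$ are bounded and (C2) holds. The variables $\langle x,u\rangle^4$ with $|u|\le 1$ are also uniformly integrable. Conditioning on $x'$ bounds $\gamma_n$. It also gives (C3), on treating $|x'|^2\le2p$ by uniform integrability and $|x'|^2>2p$ by (C2).

**Independent coordinates.** I.i.d. standardized coordinates with a fixed law of finite fourth moment satisfy (UI). To see this, split each coordinate into a bounded centered part and a centered part that is small in $L^4$. Here $\beta$ is the fourth cumulant and $\gamma=0$, so the classical formulas are recovered.

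**Log-concave laws.** Suppose $x$ is centered, isotropic, and satisfies $\operatorname{Var}\phi\le C_P\mathbb E|\nabla\phi|^2$ with $C_P$ bounded. Every isotropic log-concave law does, by [4, Theorem 1.1]. The standard consequence $\|\phi-\mathbb E\phi\|_{L^4}\le C\|\nabla\phi\|_{L^4}$ gives (UI).

Let $\kappa$ be the fourth cumulant tensor. For a symmetric 3-tensor $B$, put $\phi=\langle B,x^{\otimes3}-3I\otimes x\rangle$. Then $\langle\kappa,u\otimes B\rangle=\operatorname{Cov}(\langle u,x\rangle,\phi)$. Since $\mathbb E\nabla\phi=0$, two applications of the Poincaré inequality give $\operatorname{Var}\phi\le36C_P^2|B|^2$. Hence $|\kappa|^2=O(p)$, and $\gamma=0$ by (1) below. Thus the CLT holds for every log-concave population, with $\operatorname{Var}|x|^2/p$ as its only parameter.

**Tensor products.** Let $x=u_1\otimes\dots\otimes u_k$, with $k$ fixed and independent $u_j$ uniform on the sphere of radius $\sqrt d$ in $\mathbb R^d$. Then $|x|^2=p=d^k$, and $\langle x,x'\rangle/\sqrt p$ converges in all moments to a product of $k$ independent standard normals.

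The map $A\mapsto\mathbb E(u_1^TAu_1)u_1u_1^T$ has eigenvalue $d$ on $I$ and norm at most $2$ on $I^\perp$. Taking tensor powers gives $\rho_n\le2d^{k-1}$. So Theorem 1 applies with $\beta=-2$ and $\gamma=3^k-3$. For $k=2$ and $y_1=1/2$, the one-sample test at nominal level 5%, corrected for $\beta$ but not for $\gamma$, has limiting size about 27%.

## 2. A general comparison theorem

Both theorems rest on a comparison with Gaussian data that allows several samples and general covariance matrices.

For isotropic $x$, let $T_m=\mathbb Ex^{\otimes m}$, so that $|T_m|^2=\mathbb E\langle x,x'\rangle^m$. Define the fully symmetric tensor
$$\kappa_{abcd}=(T_4)_{abcd}-\delta_{ab}\delta_{cd}-\delta_{ac}\delta_{bd}-\delta_{ad}\delta_{bc}.$$
Write $\kappa[u]$ and $\kappa[A]$ for its contractions with a vector and a matrix, and
$$\kappa(A,B)=\langle\kappa,A\otimes B\rangle=\mathbb E\langle Y,A\rangle\langle Y,B\rangle-\operatorname{tr}AB-\operatorname{tr}AB^T.$$
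Then $\kappa(I,I)=p\beta_n$. For independent isotropic $x$ and $\tilde x$,
$$\mathbb E\langle x,\tilde x\rangle^4=3p^2+6p+3p(\beta_n+\tilde\beta_n)+\langle\kappa,\tilde\kappa\rangle.\tag{1}$$

**The model.** Let $x_1,\dots,x_n$ be independent, each having one of a fixed finite number of isotropic laws. Let $\kappa_i$ be the tensor of $x_i$. For $r$ in a fixed finite set, put
$$W_r=\frac1n\sum_i\Gamma_{r,i}x_ix_i^T\Gamma_{r,i}^T,$$
where the $\Gamma_{r,i}$ are deterministic real $p\times p$ matrices of bounded operator norm. A superscript $g$ means that the $x_i$ are replaced by standard Gaussian vectors.

Let $\mathcal A$ consist of the real matrices commuting with every orthogonal matrix that commutes with all the $\Gamma_{r,i}$. This algebra is closed under transposition. It consists of the scalars if all $\Gamma_{r,i}$ are scalar, and of the functions of $\Sigma$ if they all equal $\Sigma^{1/2}$. We assume:

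**(H)** Each law has bounded $\gamma_n$ and satisfies (C1) and (C3). Uniformly over $A\in\mathcal A$ with $\|A\|\le1$, and for every $\varepsilon>0$,
$$\mathbb E\langle Y,A\rangle^2=O(p),\qquad\mathbb E\big[\langle Y,A\rangle^2;\ |\langle Y,A\rangle|>\varepsilon p\big]=o(p).$$

For scalar $\Gamma_{r,i}$, this follows from the hypotheses and part (a) of Theorem 1. Condition (UI) implies (H) for every $\mathcal A$.

**Test functions.** Fix an absolute constant $s>1$ sufficiently close to $1$. Let $\mathcal G$ be the class of real $f$ with $f'$ compactly supported and $|f^{(k+1)}|\le C^{k+1}(k!)^s$ for all $k$. This Gevrey class contains smooth cutoffs and steps, and products of cutoffs with analytic functions.

We use an almost analytic extension of $f'$, as in [8]. Take a smooth even $\psi$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$, and set
$$\tilde f(t+i\eta)=\sum_{k\ge0}f^{(k+1)}(t)\frac{(i\eta)^k}{k!}\,\psi\big(B(k+1)^{s-1}\eta\big).$$
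For large $B$, the $k$th term and its first derivatives are $O(2^{-k})$. In $\bar\partial\tilde f$, the terms whose cutoff equals $1$ telescope. Hence $|\bar\partial\tilde f|\le C\exp(-c|\eta|^{-1/(s-1)})$. With $\nu_f=\pi^{-1}\bar\partial\tilde f\,d^2z$, the Cauchy–Pompeiu formula gives
$$f'(\lambda)=\int\frac{\nu_f(dz)}{\lambda-z},\qquad f(\lambda)=\text{const}+\int\operatorname{Log}(\lambda-z)\,\nu_f(dz).\tag{2}$$
For large $B$, the support of $\tilde f$ lies in any prescribed complex neighborhood of $\operatorname{supp}f'$.

**The kernel.** For $\omega=(r,z)$ with $z\notin\mathbb R$, put
$$\bar G=\mathbb E(W_r^g-z)^{-1},\qquad U_{ij}=\Gamma_{r,i}^T\bar G\,\Gamma_{r,j},\qquad\bar b_i=(1+n^{-1}\operatorname{tr}U_{ii})^{-1}.$$
Bars on matrices and on $b_i$ denote these deterministic equivalents, not complex conjugates. By orthogonal invariance, $\bar G\in\mathcal A+i\mathcal A$. With primes denoting evaluation at $\omega'$, let $K=\sum_iK_i$, where
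$$K_i(\omega,\omega')=\frac{\bar b_i\bar b_i'}{n^2}\Big(\kappa_i(U_{ii},U'_{ii})+\frac1{n^2}\sum_{j<i}\bar b_j\bar b_j'\big\langle\kappa_i,(U_{ij}\otimes U_{ij}\otimes U'_{ij}\otimes U'_{ij})\kappa_j\big\rangle\Big).$$

**Theorem 3.** Assume (H).

(i) Let $f_r\in\mathcal G$ and $Z=\sum_r\operatorname{tr}f_r(W_r)$. Let $\nu$ equal $\nu_{f_r}$ on $\{r\}\times\mathbb C$. For every real $t$,
$$\mathbb Ee^{itZ}=\mathbb Ee^{itZ^g}\exp\Big(-\frac{it}2\int K(\omega,\omega)\,\nu(d\omega)-\frac{t^2}2\iint K\,d\nu\,d\nu\Big)+o(1).$$

(ii) Let $J$ be a closed interval or half-line. Suppose that, with probability tending to one, $W_r^g$ has no eigenvalue within a fixed positive distance of $J$. Then, with probability tending to one, $W_r$ has no eigenvalue in $J$.

Taking $\Gamma_{r,i}=\Sigma^{1/2}$ extends the CLT of [2] to general covariance matrices under (H).

The proof replaces one observation at a time, as in [19]. Deducing the absence of outliers from smooth statistics follows an idea of [11]. Chen and Lyu [6] also expand resolvents inside a fourth cumulant, to bound an error term at the edge. In our setting this term survives in the limit, and Section 4 evaluates it.

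## 3. Truncation and resolvent bounds

**Lemma 4.** Let $x$ be isotropic with bounded $\gamma_n$, and assume (C2). Then $x$ can be coupled with an isotropic $\hat x$ such that $|\hat x|^2\le2p$, $\mathbb P(\hat x\ne x)=o(1/p)$, and
$$\|\langle Y_x-Y_{\hat x},A\rangle\|_{L^2}=o(\sqrt p)\|A\|,\qquad|T_4(x)-T_4(\hat x)|=o(p).$$
Moreover, $x$ satisfies (C3) if and only if $|T_6(\hat x)|=o(p^2)$.

*Proof.* Let $\mathcal B=\{|x|^2>2p\}$ and $M=\mathbb E[xx^T;\mathcal B]$. By (C2), $\mathbb E[|x|^4;\mathcal B]=o(p)$. Hence $\mathbb P(\mathcal B)$ and $\alpha=\operatorname{tr}M/p$ are both $o(1/p)$.

If $\alpha=0$, take $\hat x=x$. Otherwise, the matrix $I+(1-\alpha)M/\alpha$ has trace at most $2p$. Using random signs in its eigenbasis, construct $w$ with this second-moment matrix and $|w|^2\le2p$. Independently of $x$, set $\hat x=w$ with probability $\alpha$, and $\hat x=x1_{\mathcal B^c}$ otherwise. This vector is isotropic.

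Let $\mathcal E$ be the union of $\mathcal B$ and the event that $w$ is used. Then $\mathbb E[|x|^4+|\hat x|^4;\mathcal E]=o(p)$, which gives both displayed bounds.

If (C3) holds, then for every $\varepsilon>0$,
$$\big|\mathbb E[x^{\otimes6};\mathcal B^c]\big|^2\le\varepsilon^2p^2\,\mathbb E\langle x,x'\rangle^4+4p^2\,o(p^2).$$
The vector $w$ contributes at most $\alpha(2p)^3=o(p^2)$ to $|T_6(\hat x)|$. So $|T_6(\hat x)|=o(p^2)$.

Conversely, the expectation in (C3) is at most
$$(\varepsilon p)^{-2}|T_6(\hat x)|^2+2\,\mathbb E[|x|^4;\mathcal E]\,|T_4(x)|,$$
which is $o(p^2)$ if $|T_6(\hat x)|=o(p^2)$. ∎

Truncation changes the sample with probability $o(1)$ and the integrals of $K$ by $o(1)$. In proving Theorem 3, we may thus assume that each vector is **regular**. By this we mean that it is isotropic and
$$|x|^2\le2p,\qquad|T_4|=O(p),\qquad|T_6|=o(p^2),\qquad\rho_n=o(p),$$
$$\mathbb E\langle Y,A\rangle^2=O(p),\qquad\mathbb E|\langle Y,A\rangle|^3=o(p^2)\qquad(A\in\mathcal A,\ \|A\|\le1).$$
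We also truncate the Gaussian vectors, calling the results $g_i$. These are regular. The probability that they are modified, and their tensors $\kappa$, are exponentially small in $p$.

For independent regular $\xi,\xi'$ and arbitrary complex $A,u$,
$$\mathbb E|\xi^TA\xi'|^4=O(p^2)\|A\|^4,\qquad\mathbb E|\xi^TA\xi'|^6=o(p^4)\|A\|^6,\qquad\mathbb E|u^T\xi|^4=o(p)|u|^4.\tag{3}$$
Indeed, Cauchy–Schwarz for tensors gives $\mathbb E|\xi^TA\xi'|^{2m}\le\|A\|^{2m}|T_{2m}||T'_{2m}|$. The last expectation is at most $(1+\rho_n)|u|^4$. We also have
$$|\kappa|=O(p),\qquad|\kappa[A]|=o(p)|A|,\qquad|\kappa[u]|=o(p)|u|.\tag{4}$$
For the last bound, take $u$ real and $\xi'$ a copy of $\xi$. Then
$$|T_4[u]|^2=\mathbb E\langle u,\xi\rangle\langle u,\xi'\rangle\langle\xi,\xi'\rangle^3\le|u|^2|T_6|^{\,},$$
while $|T_4[u]-\kappa[u]|=O(\sqrt p)|u|$.

**Conventions.** Spectral parameters range over a bounded set. Let $\eta$ be the smallest of $1$ and the values $|\operatorname{Im}z|$ involved. In resolvent estimates, $a\lesssim b$ means $|a|\le\exp(C\eta^{-c_0})\,b$, with $c_0$ an absolute constant. The notation $o(b)$ includes this factor times a null sequence. All bounds are uniform in the indices and spectral parameters. We choose $s$ so that $1/(s-1)>c_0$. All such bounds can then be integrated against $|\nu|$.

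The $k$th *hybrid* is $(\xi_1,\dots,\xi_n)=(x_1,\dots,x_k,g_{k+1},\dots,g_n)$. Suppressing $r$, a *resolvent* is
$$G=\Big(n^{-1}\sum_i\Gamma_i\xi_i\xi_i^T\Gamma_i^T-z\Big)^{-1}$$
for a hybrid, possibly with a bounded number of terms deleted. If $G^{(i)}$ has term $i$ deleted as well, then
$$G-G^{(i)}=-\frac{b_i}nG^{(i)}\Gamma_i\xi_i\xi_i^T\Gamma_i^TG^{(i)},\qquad b_i=\frac1{1+q_i},\qquad q_i=\frac1n\xi_i^T\Gamma_i^TG^{(i)}\Gamma_i\xi_i.\tag{5}$$

For $\operatorname{Im}z>0$, the numbers $1+q_i$, $1+n^{-1}\operatorname{tr}\Gamma_i^TG\Gamma_i$ and $1/\bar b_i$ lie in the half-plane
$$\mathbb H_z=\{w:\operatorname{Im}(zw)\ge\operatorname{Im}z\}.$$
This half-plane misses $(-\infty,0]$, and $|w|\ge\eta/|z|$ on it. The case $\operatorname{Im}z<0$ follows by conjugation.

Let $\mathbb E_j$ denote conditional expectation given $\xi_1,\dots,\xi_j$. If each $X^{(j)}$ does not depend on $\xi_j$, then
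$$X-\mathbb EX=\sum_j(\mathbb E_j-\mathbb E_{j-1})(X-X^{(j)}),\qquad\operatorname{Var}X\le\sum_j\mathbb E|X-X^{(j)}|^2.\tag{6}$$

**Lemma 5.** Let $G$ be a resolvent, $R=\Gamma_i^TG\Gamma_i$ and $\bar R=U_{ii}$. Let $\xi$ be regular and independent of $G$. Then
$$|\mathbb EG-\bar G|\lesssim1,\qquad\mathbb E|\xi^TR\xi-\operatorname{tr}\bar R|^2\lesssim n,\qquad\mathbb E|\langle Y_\xi,R\rangle|^3=o(n^2).$$
In particular, $\mathbb E|b_i-\bar b_i|^2\lesssim1/n$ and $\mathbb E|\operatorname{tr}(R-\bar R)|^2\lesssim n$.

*Proof.* Here $\Pi$ denotes a polynomial in $1/\eta$ that may change from line to line. Split
$$R=\bar R+(\mathbb ER-\bar R)+(R-\mathbb ER).\tag{7}$$
For the first part, use regularity. For the second, use $\mathbb E|\xi^TB\xi|^2\le|T_4||B|^2$. For the third, put $V_j=\Gamma_i^TG^{(j)}\Gamma_j$. By (3), (5) and (6),
$$\mathbb E|\xi^T(R-\mathbb ER)\xi|^2\le\Pi\sum_jn^{-2}\,\mathbb E|\xi^TV_j\xi_j|^4\le\Pi n.$$
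Together these give
$$\mathbb E|\xi^TR\xi-\operatorname{tr}\bar R|^2\le\Pi n\,(1+|\mathbb EG-\bar G|)^2.\tag{8}$$

Let $G_k$ be the resolvent of the full $k$th hybrid, and put $D_k=1+|\mathbb EG_k-\bar G|$. Then $D_0\le\Pi$. Deleting a term changes a resolvent by at most $\Pi$ in Euclidean norm. So (8) gives $\|b_k-\bar b_k\|_{L^2}\le\Pi D_{k-1}/\sqrt n$, whether $\xi_k$ is $x_k$ or $g_k$.

For $|A|\le1$, let $B=\Gamma_k^TG_k^{(k)}AG_k^{(k)}\Gamma_k$. By isotropy, $\mathbb Ex_k^TBx_k=\mathbb Eg_k^TBg_k$. Therefore
$$\langle A,\mathbb EG_k-\mathbb EG_{k-1}\rangle=-\frac1n\mathbb E\big[(b_k(x_k)-\bar b_k)\,x_k^TBx_k-(b_k(g_k)-\bar b_k)\,g_k^TBg_k\big].$$
By Cauchy–Schwarz, this has modulus at most $\Pi D_{k-1}/n$. Hence $D_k\le(1+\Pi/n)D_{k-1}$, and $D_k\le\Pi e^{\Pi}$. This proves the first two claims.

For the third moment, use (7) again. Regularity handles $\bar R$. The variable $\langle Y_\xi,\mathbb ER-\bar R\rangle$ is $\lesssim n$ and has second moment $o(n)$.

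For the last part, let $M_j$ be the martingale differences of $\langle Y_\xi,R\rangle$, conditionally on $\xi$. By (5),
$$|\langle Y_\xi,R-R^{(j)}\rangle|\lesssim1+n^{-1}|\xi^TV_j\xi_j|^2 .$$
The sixth-moment bound in (3) gives $\sum_j\mathbb E|M_j|^3=o(n^2)$. Put $v=\sum_j\mathbb E_{j-1}|M_j|^2$. The other two bounds in (3) give $\mathbb Ev\lesssim n$ and, surely, $v=o(n^2)$. So $\mathbb Ev^{3/2}=o(n^2)$. The Burkholder–Rosenthal inequality
$$\mathbb E\Big|\sum_jM_j\Big|^3\le C\Big(\mathbb Ev^{3/2}+\sum_j\mathbb E|M_j|^3\Big)$$
finishes the proof. ∎

## 4. The fourth cumulant evaluated at resolvents

We first show that resolvents placed between two cumulant tensors can be replaced by their deterministic equivalents. For the tensors $\kappa,\tilde\kappa$ of two regular vectors, put
$$Q(V_1,V_2,V_3,V_4)=p^{-2}\langle\kappa,(V_1\otimes V_2\otimes V_3\otimes V_4)\tilde\kappa\rangle.$$

**Lemma 6.** For $a=1,\dots,4$, let $V_a=\Gamma_{i_a}^TG_a\Gamma_{j_a}$, where the resolvents $G_a$ are built from possibly overlapping subfamilies of at most $2n$ independent regular vectors $\xi_i$. They may have different values of $\omega$. Let $\bar V_a=\Gamma_{i_a}^T\bar G_a\Gamma_{j_a}$. Then
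$$\mathbb E|Q(V_1,\dots,V_4)-Q(\bar V_1,\dots,\bar V_4)|=o(1).$$

*Proof.* By (5), each $V_a-V_a^{(i)}$ has the form
$$c\,uv^T,\qquad u=A\xi_i/\sqrt n,\qquad v=B\xi_i/\sqrt n,\tag{9}$$
where $|c|,\|A\|,\|B\|\lesssim1$ and $A,B$ do not depend on $\xi_i$.

*Concentration.* Changing one argument by (9) changes $Q$ by $\lesssim p^{-2}|\kappa[u]|\,|\tilde\kappa[v]|$. By (4), this is surely $o(1)$. Its expectation is $\lesssim1/n$, because isotropy gives $\mathbb E|\kappa[u]|^2\lesssim|\kappa|^2/n$. Hence (6) yields $\operatorname{Var}Q=o(1)$.

*The mean.* Let $M_i=(\mathbb E_i-\mathbb E_{i-1})(V_1-V_1^{(i)})$. Since $M_i$ integrates to zero in $\xi_i$,
$$\mathbb EQ(V_1-\mathbb EV_1,V_2,V_3,V_4)=\sum_i\mathbb E\big[Q(M_i,V_2,V_3,V_4)-Q(M_i,V_2^{(i)},V_3^{(i)},V_4^{(i)})\big].$$
Represent the conditional expectations in $M_i$ using independent copies, and telescope in the last three arguments. Each resulting term has two arguments of the form (9). Its modulus is therefore
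$$\lesssim p^{-2}\,|\kappa[u\tilde u^T]|\,|\tilde\kappa[v\tilde v^T]|.$$
Here $\tilde u,\tilde v$ are formed from $\xi_i$, and $u,v$ from either $\xi_i$ or an independent copy. All coefficient matrices are independent of both vectors.

If the same vector is used, (4) gives
$$\mathbb E|\kappa[A\xi_i\xi_i^T\tilde A^T]|^2=\mathbb E|\kappa[A\tilde A^T]|^2+\mathbb E|\kappa[AY_{\xi_i}\tilde A^T]|^2\lesssim o(p^2)\,p+\rho_n|\kappa|^2=o(p^3).$$
If an independent copy is used, isotropy gives the smaller bound $\lesssim|\kappa|^2$. Thus $\mathbb E|\kappa[u\tilde u^T]|^2=o(p)$, and likewise for $\tilde\kappa$. Each summand is $o(1/n)$.

So $V_1$ can be replaced by $\mathbb EV_1$ in $\mathbb EQ$, with error $o(1)$. Repeat this for the other three arguments.

Finally, apply the last bound in (4) to each row of a matrix $D$. For $\|V_2\|,\|V_3\|,\|V_4\|\lesssim1$, this gives
$$|Q(D,V_2,V_3,V_4)|=o(1)|D|.\tag{10}$$
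By Lemma 5, we may therefore replace each $\mathbb EV_a$ by $\bar V_a$. ∎

Inside a single cumulant tensor the same replacement fails. The next lemma computes the error, which is the source of $\gamma$.

**Lemma 7.** Let $\kappa$ be the tensor of a regular vector $\xi$. Let $G,G'$ be resolvents at $\omega,\omega'$ built from the same vectors $\xi_j$, whose tensors we denote by $\kappa_{\xi_j}$. Put $R=\Gamma_i^TG\Gamma_i$, and define $R'$ likewise. Then, with an error $o(n)$ in $L^1$,
$$\kappa(R,R')=\kappa(U_{ii},U_{ii}')+\frac1{n^2}\sum_j\bar b_j\bar b_j'\big\langle\kappa,(U_{ij}\otimes U_{ij}\otimes U_{ij}'\otimes U_{ij}')\kappa_{\xi_j}\big\rangle.$$

*Proof.* Use the Hilbert norm $|A|_*^2=\mathbb E_\xi|\langle Y_\xi,A\rangle|^2+2|A|^2$, with $\xi$ independent of everything else. Then
$$|\kappa(A,B)|\le|A|_*|B|_*,\qquad|A|_*^2=o(n)|A|^2,\qquad|\kappa[A]|^2=o(n)|A|_*^2.\tag{11}$$
The third bound follows from the first two by duality. By regularity and Lemma 5, $|\bar R|_*^2\lesssim n$ and $|\mathbb ER-\bar R|_*^2=o(n)$.

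*Martingale expansion.* Put $V_j=\Gamma_i^TG^{(j)}\Gamma_j$ and $N_j=n^{-1}V_j\xi_j\xi_j^TV_j^T$, so that $R-R^{(j)}=-b_jN_j$. By (3), $\mathbb E|N_j|_*^2\lesssim1$. By (11), $|N_j|_*^2=o(n)$ surely. Lemma 5 then gives $\mathbb E|(b_j-\bar b_j)N_j|_*^2=o(1)$.

Define
$$M_j=-\bar b_j(\mathbb E_j-\mathbb E_{j-1})N_j=-\frac{\bar b_j}n\mathbb E_j[V_jY_{\xi_j}V_j^T],\qquad R_j=\bar R+\sum_{l\le j}M_l.$$
Orthogonality of martingale differences gives $\mathbb E|R-R_n|_*^2=o(n)$ and $\mathbb E|R_j|_*^2\lesssim n$. In particular, $\mathbb E|R|_*^2\lesssim n$. It suffices to evaluate
$$\kappa(R_n,R_n')=\kappa(\bar R,\bar R')+\sum_j\big[\kappa(R_{j-1},M_j')+\kappa(M_j,R'_{j-1})\big]+\sum_j\kappa(M_j,M_j').$$

*The mixed terms.* We have
$$\kappa(R_{j-1},M_j')=-\frac{\bar b_j'}n\Big\langle Y_{\xi_j},\ \mathbb E_{j-1}\big[V_j'^T\kappa[R_{j-1}]V_j'\big]\Big\rangle.$$
These are martingale differences. By (11), each has second moment $\lesssim n^{-2}\rho_n\,\mathbb E|\kappa[R_{j-1}]|^2=o(n)$. Their sum is thus $o(n)$ in $L^2$. The other mixed sum is treated in the same way.

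*The diagonal terms.* Put $\theta_j=\kappa(M_j,M_j')$. Then $|\theta_j|=o(n)$ surely and $\mathbb E|\theta_j|\lesssim1$. So $\sum_j(\theta_j-\mathbb E_{j-1}\theta_j)$ is $o(n)$ in $L^2$.

Write $V=V_j$. Let $\tilde V$ be $V_j'$ with $\xi_{j+1},\xi_{j+2},\dots$ replaced by independent copies. We integrate out $\xi_j$, using $\mathbb EY_{ab}Y_{cd}=(\kappa_{\xi_j})_{abcd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$ and the full symmetry of $\kappa$:
$$\mathbb E_{j-1}\theta_j=\frac{\bar b_j\bar b_j'}{n^2}\,\mathbb E_{j-1}\Big[\langle\kappa,(V\otimes V\otimes\tilde V\otimes\tilde V)\kappa_{\xi_j}\rangle+2\kappa(V\tilde V^T,V\tilde V^T)\Big].$$
The second term in the bracket is $o(p^2)$ by (4). By Lemma 6, we may replace $V,\tilde V$ by $U_{ij},U_{ij}'$ in the first term, with error $o(p^2)$ in $L^1$. Summing over $j$ proves the lemma. ∎

## 5. Proof of Theorem 3

**Part (i).** Let $\varphi_k$ be the value of $\mathbb Ee^{itZ}$ for the $k$th hybrid. Fix $k$, and let $\xi$ be $x_k$ or $g_k$. Put
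$$R=\Gamma_k^TG^{(k)}\Gamma_k,\qquad\Delta=n^{-1}\langle Y_\xi,R\rangle,\qquad b^\circ=(1+n^{-1}\operatorname{tr}R)^{-1}.$$
By (2) and the determinant formula for a rank-one update,
$$Z=Z^{(k)}+\int\operatorname{Log}(1+n^{-1}\operatorname{tr}R+\Delta)\,d\nu .$$
The branches agree because both logarithms of the determinant ratio are analytic off the real axis and vanish at $\pm i\infty$.

Let $Z^\circ$ be this expression with $\Delta=0$. It is real and does not depend on $\xi$. By Lemma 5, $\mathbb E|\Delta|^2\lesssim1/n$ and $\mathbb E|\Delta|^3=o(1/n)$. Also $|\Delta|\lesssim1$. Taylor expansion in the convex set $\mathbb H_z$ gives, with error $o(1/n)$ in $L^1$,
$$e^{itZ}=e^{itZ^\circ}\Big(1+it\int b^\circ\Delta\,d\nu-\frac{it}2\int(b^\circ\Delta)^2\,d\nu-\frac{t^2}2\Big(\int b^\circ\Delta\,d\nu\Big)^2\Big).$$

Now $\mathbb E_\xi\Delta=0$ and $n^2\,\mathbb E_\xi\Delta\Delta'=2\operatorname{tr}RR'+\kappa_\xi(R,R')$. When we subtract the expansions for $x_k$ and $g_k$, the trace terms cancel, and the tensor of $g_k$ is negligible.

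By Lemma 7, $\kappa_k(R,R')/n$ is within $o(1)$ in $L^1$ of a deterministic quantity that is $\lesssim1$. Only the indices $j<k$ contribute to that quantity. Since $b^\circ\lesssim1$ and $\mathbb E|b^\circ-\bar b_k|=o(1)$,
$$\mathbb E\big|n^{-2}b^\circ b^{\circ\prime}\kappa_k(R,R')-K_k(\omega,\omega')\big|=o(1/n).$$
Finally, $\mathbb Ee^{itZ^\circ}=\varphi_{k-1}+o(1)$. Hence, uniformly in $k$,
$$\varphi_k=\Big(1-\frac{it}2\int K_k(\omega,\omega)\,\nu(d\omega)-\frac{t^2}2\iint K_k\,d\nu\,d\nu\Big)\varphi_{k-1}+o(1/n).$$
Since $K_k\lesssim1/n$, iteration proves (i).

**Part (ii).** Let $\Omega$ be the Gaussian event in the hypothesis. Choose $f\in\mathcal G$ with $f\ge0$ and $f=1$ on $J$, supported well inside the eigenvalue-free neighborhood. Then $Z^g=0$ on $\Omega$.

In $K$, replace $\bar G$ by $\mathbb E[G^g;\Omega]$ and $\bar b_i$ by $\mathbb E[b_i^g;\Omega]$. The first replacement stays in $\mathcal A+i\mathcal A$ and is $o(1)$ in operator norm. The second is $o(1)$ by Lemma 5. So $K$ changes by $o(1)$.

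By (5), $b_i=1-n^{-1}\xi_i^T\Gamma_i^TG\Gamma_i\xi_i$. The modified kernel is therefore analytic in each variable near the support of $\tilde f$, and its integrals against $\bar\partial\tilde f$ vanish. Part (i) gives $\operatorname{tr}f(W_r)\to0$ in probability, which proves (ii). ∎

## 6. Proof of Theorem 1

**(a) implies (b).** Take $\Gamma_i=I$. By Theorem 3(ii), with probability tending to one, the spectrum of $S$ lies in any given neighborhood of $I_y$. After multiplying by a cutoff, we may assume $f\in\mathcal G$.

Here $\bar G$ is a scalar matrix. The scalar converges to the Stieltjes transform $m(z)$ of $F_y$, which satisfies $m=1/(b-z)$ with $b=1/(1+ym)$. Put $h=bm$ and $w=-\sqrt y\,h$. Then
$$b=1-yh,\qquad z=1+y+\sqrt y\,(w+1/w),\qquad|w|<1.$$
By (1),
$$K(z,z')\to\beta ww'+\tfrac12\gamma w^2w'^2,$$
and dominated convergence applies to the integrals of $K$.

For $\lambda=1+y+2\sqrt y\cos\theta$, we have
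$$\lambda-z=-\frac{\sqrt y}w(1-we^{i\theta})(1-we^{-i\theta}).$$
So $a_k(\operatorname{Log}(\cdot-z))=-w^k/k$ for $k\ge1$. By (2), $\int w^k\,d\nu_f=-ka_k(f)$.

Theorem 3(i) therefore adds $\beta a_2+\gamma a_4$ to the Gaussian mean and $\beta a_1^2+2\gamma a_2^2$ to the Gaussian variance. This proves (b).

Applied to polynomials, (b) gives the Marchenko–Pastur law. Together with the confinement of the spectrum, this gives the limits of the extreme eigenvalues.

**(b) implies (c).** This is immediate.

**(c) implies (a).** Put $\delta_i=|x_i|^2-p$. The sum $\operatorname{tr}S-p=n^{-1}\sum\delta_i$ converges to a normal law with variance $y(2+\beta)$, which is also the limit of its variances. Feller's converse to the Lindeberg theorem gives (C2). If $\beta=-2$, then (C2) is immediate.

By Lemma 4, we may now assume $|x|^2\le2p$. It remains to show that $\rho_n=o(p)$ and $|T_6|=o(p^2)$.

Put $Y_i=Y_{x_i}$, $\tau_{ij}=n^{-2}\langle Y_i,Y_j\rangle$ and $H=\sum_{i\ne j}\tau_{ij}$. Expanding the square gives
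$$\operatorname{tr}(S-(1+y_n)I)^2=H+n^{-2}\sum_i(\delta_i^2-2\delta_i)+\text{const}.$$
The middle term has variance $o(1)$, because (C2) and boundedness give $\mathbb E\delta_1^4=o(p^3)$. Replacing $y_n$ by $y$ changes the left side by a constant plus $o_P(1)$. So $H$ is asymptotically normal up to deterministic shifts.

This is a degenerate U-statistic. We show that its asymptotic normality forces conditions of the type that are sufficient in Hall's theorem [12]. Write
$$\langle Y_1,Y_2\rangle=\langle x_1,x_2\rangle^2-e,\qquad e=|x_1|^2+|x_2|^2-p,\qquad|e|\le3p.$$
Since $\rho_n\le|T_4|=O(p)$, we have
$$|\tau_{12}|\le C,\qquad\mathbb E[\tau_{12}^2\mid x_1]\le C/n,\qquad\mathbb E\tau_{12}^2\le C/n^2.$$

A term of $\mathbb EH^4$ vanishes if some index occurs only once. The remaining terms have two, three or four distinct indices. By the last display and Cauchy–Schwarz, they are $O(n^{-2})$, $O(n^{-3})$ and $O(n^{-4})$ respectively. So $\mathbb EH^4=O(1)$.

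Every subsequential limit of $H$ is thus a centered normal law, and $\mathbb EH^3\to0$. Let $\mathcal C$ be the covariance operator of $Y$. It is positive semidefinite with norm $\rho_n$, and
$$\mathbb EH^3=\frac{4n(n-1)}{n^6}\,\mathbb E\langle Y_1,Y_2\rangle^3+\frac{8n(n-1)(n-2)}{n^6}\operatorname{tr}\mathcal C^3 .$$
The bound on $e$ gives $\mathbb E\langle Y_1,Y_2\rangle^3=|T_6|^2+O(p^3)$. Both leading terms are nonnegative. Hence $|T_6|^2=o(p^4)$ and $\rho_n^3\le\operatorname{tr}\mathcal C^3=o(p^3)$. Lemma 4 transfers these bounds to (C3) and (C1) for the original vector. ∎

## 7. Proof of Theorem 2

By affine invariance, take $\mu_a=0$ and $\Sigma=I$. For $y<1$, we have $\int\log\lambda\,dF_y=-\Psi(y)$ and $a_k(\log)=-(-\sqrt y)^k/k$. If $f\in\mathcal G$ equals $\log$ near $I_y$, it follows that $\int h^k\,d\nu_f=1$ for all $k\ge1$.

### 7.1 Known means

First use the uncentered sample covariance matrices, with sample sizes in place of degrees of freedom. Part (i) is then Theorem 1 for $f(\lambda)=\lambda-\log\lambda-1$.

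For (ii), let $n=n_1+n_2$. Apply Theorem 3 to three matrices: the pooled matrix, with $\Gamma_i=I$, and the two group matrices, with $\Gamma_i=\sqrt{n/n_a}\,I$ on group $a$ and $0$ elsewhere.

Let $t_i(\omega)=h(z)/n'$ if the matrix indexed by $\omega$ uses observation $i$, and $t_i=0$ otherwise. Here $n'$ is the sample size of that matrix, and $h$ corresponds to the ratio $p/n'$. Writing $a(i)$ for the group of $i$, the kernel is asymptotically
$$\sum_ip\beta_{a(i)}t_it_i'+\sum_{j<i}p^2\gamma_{a(i)a(j)}\,t_it_jt_i't_j'.$$
The three log-determinants have coefficients $1,-c_1,-c_2$. For $i$ in group $a$, $j$ in group $b$, and $k\ge1$,
$$\int t_i^k\,d\nu=\frac1{n^k}-\frac{c_a}{n_a^k},\qquad\int(t_it_j)^k\,d\nu=\frac1{n^{2k}}-\delta_{ab}\frac{c_a}{n_a^{2k}}.$$
Taking $k=2$ gives the $\beta$ and $\gamma$ terms of $\mu$. Taking $k=1$ gives those of $\sigma^2$. The logarithmic terms are the Gaussian limit with known means, computed in [1, Section 4].

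### 7.2 Unknown means

Let $S$ be any of these three matrices, and let $n$ and $y$ now denote its sample size and limiting ratio. For a deterministic unit vector $u\in\mathbb R^n$ with $\max|u_i|=O(n^{-1/2})$, put $v=n^{-1/2}\sum u_ix_i$. We claim that $v^TS^{-1}v\to y$ in probability.

Truncate as in Lemma 4, which leaves $|\mathbb Ex_i|=o(1)$. Put $s_i=u_i/\sqrt n$, $v_i=v-s_ix_i$ and $\alpha_i=x_i^TG^{(i)}v_i$. Then
$$|G^{(i)}v_i|\le\sup_{\lambda\ge0}\frac{\sqrt\lambda}{|\lambda-z|}\lesssim1.$$
Hence $\mathbb E\alpha_i=o(1)$, $\mathbb E|\alpha_i|^2\lesssim1$ and $\mathbb E|\alpha_i|^4=o(n)$. By (5),
$$|v^TGv-v_i^TG^{(i)}v_i|\lesssim\frac{1+|\alpha_i|^2}n,\qquad v^TGv=\sum_is_ib_i\alpha_i+\sum_iu_i^2(1-b_i).$$
The first relation and (6) show that the variance of $v^TGv$ tends to zero. The second and Lemma 5 show that its mean tends to $1-b=yh(z)$. Now let $z\to0$ along the imaginary axis. Since $h(z)\to1$ and the spectrum is confined, the claim follows.

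Centering $k$ groups subtracts from $S$ a sum of $k$ matrices $vv^T$, with orthonormal vectors $u$. By the claim and polarization, this adds $k\log(1-y)+o_P(1)$ to the log-determinant. Dividing by $n-k$ instead of $n$ adds $ky+o(1)$. On the other hand,
$$p\Psi\big(p/(n-k)\big)-p\Psi(p/n)\to ky^2\Psi'(y)=-k\log(1-y)-ky .$$
These changes cancel. This extends the substitution principle of [22] to the present statistics.

For a single group, $|\bar x|^2\to y$ in probability by a variance computation, so the trace changes by $o_P(1)$. The centered log-determinants are tight, so the $O(1/n)$ change in $c_a$ is harmless. This proves (i) and (ii).

### 7.3 Estimating the parameters

Reserve $\ell$ observations of group 1, where $y_0=p/(\ell-1)$ has a limit in $(y_1,1)$. Let $\hat S_0$ be their unbiased sample covariance matrix, and put $P=(1-y_0)\hat S_0^{-1}$. For the one-sample test, reserve nothing and take $P=I$ and $y_0=0$.

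Split the remaining observations of each group into disjoint pairs, and form the differences $\zeta=(X-X')/\sqrt2$. Let $v_a$ be the sample variance of $\zeta^TP\zeta/\sqrt p$ in group $a$. Let $e_{ab}$ be the average of $(\zeta^TP\zeta')^4/p^2$ over distinct differences from groups $a$ and $b$. Define
$$\hat\gamma_{ab}=4e_{ab}-\frac{12}{(1-y_0)^2},\qquad\hat\beta_a=2v_a-\frac4{1-y_0}-y_0\hat\gamma_{a1}.\tag{12}$$

A difference $\zeta$ from group $a$ is isotropic, with tensor $\kappa_\zeta=\kappa_a/2$. It inherits (C1). It inherits (C2) and (C3) by expanding $|\zeta|^2$ and $\langle\zeta,\zeta'\rangle$. By Lemma 4, we may take it to be regular.

Let $S_0$ be the uncentered matrix of the reserved observations. With probability tending to one, $S_0^{-1}=\int G\,d\nu_f$, where $f=\log$ near $I_{y_0}$. By Section 7.2 and the rank-one inverse formula, $|\hat S_0^{-1}-S_0^{-1}|=O_P(1)$. By (10) and (11), this difference is negligible in what follows.

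Since $m=h/(1-y_0h)$ and $|y_0h|\le\sqrt{y_0}$, expanding in powers of $h$ gives
$$\int m\,d\nu_f=\int hm\,d\nu_f=\frac1{1-y_0}.$$
Integrate Lemmas 6 and 7 against $\nu_f$. For $\zeta,\zeta'$ from groups $a,b$, we obtain, in probability,
$$\frac{\langle\kappa_\zeta,P^{\otimes4}\kappa_{\zeta'}\rangle}{p^2}\to\frac{\gamma_{ab}}4,\qquad\frac{\kappa_\zeta(P,P)}p\to\frac{\beta_a+y_0\gamma_{a1}}2.$$
The Marchenko–Pastur law gives $\operatorname{tr}P^2/p\to1/(1-y_0)$, and (4) gives $\kappa_\zeta(P^2,P^2)=o_P(p^2)$. Therefore
$$\frac{\mathbb E[(\zeta^TP\zeta')^4\mid P]}{p^2}\to\frac3{(1-y_0)^2}+\frac{\gamma_{ab}}4,\qquad\frac{\operatorname{Var}(\zeta^TP\zeta\mid P)}p\to\frac2{1-y_0}+\frac{\beta_a+y_0\gamma_{a1}}2.$$
For $P=I$, these limits are immediate.

It remains to prove the conditional laws of large numbers. By Lemma 5, $\mathbb E[|\langle Y_\zeta,P\rangle|^3\mid P]=o_P(p^2)$. Since $|\zeta|^2\le 2p$, the corresponding fourth moment is $o_P(p^3)$. Chebyshev's inequality then handles $v_a$.

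For $e_{ab}$, put $\phi=(\zeta^TP\zeta')^4/p^2$ and condition on $P$ with $\|P\|\le C$. By (3),
$$\mathbb E\phi=O(1),\qquad\mathbb E[\phi\mid\zeta]=o(p)\ \text{ surely},\qquad\mathbb E\phi^2=o(p^2),$$
and the same holds with $\zeta$ and $\zeta'$ exchanged. So the conditional variance of $e_{ab}$ is $o(p)/n+o(p^2)/n^2=o(1)$. The estimators (12) are consistent.

By (1), the matrix $(\gamma_{ab})$ is positive semidefinite. The limiting variances are therefore at least their positive Gaussian values, and Slutsky's lemma completes the proof. ∎
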